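\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dp}{\mathcal{D}^{\prime}}
\newcommand{\Ds}[1]{\mathcal{D}^{\prime\,#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{\textbf{The extension of distributions with prescribed wave front set, a necessary and sufficient condition.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a distribution $t$ defined outside a closed submanifold $I$ of a manifold, and any closed cone $\Lambda$ containing the conormal bundle of $I$. We prove that $t$ has an extension with wave front set in $\Lambda$ if and only if it satisfies a microlocal condition of moderate growth. For weakly homogeneous distributions we determine the optimal cone, which sharpens a theorem of Dang and removes the conormal landing condition on manifolds. The criterion also holds across clean arrangements, such as the union of all diagonals, for cones stable under addition of conormal vectors. Across an arbitrary closed set it holds for Sobolev wave front sets, with a sharp loss, and we show that it can fail for the $C^\infty$ wave front set.
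\end{abstract}

\tableofcontents

\section*{Introduction.}

In causal perturbation theory \cite{EG}, ultraviolet divergences take the form of an extension problem: an amplitude is known away from the diagonals of configuration space and has to be defined on them. On a curved spacetime the extension is multiplied by other distributions at the next order, so one must also know its wave front set.

Brunetti and Fredenhagen \cite{BF} extended distributions across a submanifold $I$ by adding only the conormal bundle $N^*I$ to the wave front set. They assumed a scaling bound in H\"ormander's space $\Dp_\Gamma$, for a cone $\Gamma$ whose closure over $I$ lies in $N^*I$. Building on Meyer's weakly homogeneous distributions \cite{Meyer}, Dang \cite[Theorem 0.6]{Dang} removed this \emph{conormal landing condition} in flat space, at the price of an additional cone $\Xi$. His theorem on manifolds \cite[Theorem 0.8]{Dang} keeps the condition. Other works treat special classes, such as complex powers \cite{DangPowers}, Euclidean amplitudes \cite{Berghoff,EHP} or homogeneous distributions \cite{Chamoux}.

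The hypotheses of \cite{BF,Dang} are sufficient but not necessary, and they require a smooth $I$. When the wave front set is ignored, a complete answer is known: a distribution extends across a closed set exactly when it has moderate growth \cite[Theorem 0.1]{DangClosed}, see also \cite{Kashiwara}. Our purpose is to find the microlocal form of this equivalence and its range of validity.

\subsection*{Main results.}

We fix a Riemannian metric on the manifold $M$. A \emph{cone} is a closed conic subset of $T^\bullet M=T^*M\setminus\underline 0$. The space $\Dp_\Lambda$ consists of the distributions with wave front set in $\Lambda$, and $\Ds{r}_\Lambda$ of those which are microlocally $H^r$ outside $\Lambda$. We set $\e_j=2^{-j}$ and write ``$v_j=O(\e_j^a)$ in $E$'' when $(\e_j^{-a}v_j)_j$ is bounded in $E$.

\begin{defi}\label{defgrowth}
Let $X\subset M$ be closed. A distribution $t\in\Dp_\Lambda(M\setminus X)$ has \emph{$\Lambda$-moderate growth} if every point of $X$ has a coordinate neighborhood $U$ and an integer $k$ with the following property. For every pseudodifferential operator $A$ on $U$ of any order, with compactly supported kernel and $WF'(A)\cap\Lambda=\emptyset$,
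\begin{equation}\label{growth}
|\langle t,f+{}^tAg\rangle|\leqslant C_A\,\e^{-k}\left(\|f\|_{H^k}+\|g\|_{L^2}\right)
\end{equation}
whenever $0<\e\leqslant1$, $f,g\in\D(U)$, and $f+{}^tAg$ is supported in $\{\dist(\cdot,X)>\e\}$.

A \emph{regularization} of $t$ on an open set $U$ is a sequence $u_j\in\Dp(U)$ such that $u_j=t$ on $U\cap\{\dist(\cdot,X)>\e_j\}$.
\end{defi}

The essential requirement is that $k$ does not depend on $A$. For $\Lambda=T^\bullet M$ we recover the moderate growth of \cite{DangClosed}.

\begin{thm}\label{thmA}
Let $X=I$ be a closed embedded submanifold of $M$, $\Lambda$ any cone containing $N^*I$, and $t\in\Dp_\Lambda(M\setminus X)$. The following are equivalent:
\begin{enumerate}
\item[(a)] $t$ has an extension in $\Dp_\Lambda(M)$;
\item[(b)] $t$ has $\Lambda$-moderate growth;
\item[(c)] near each point of $X$, $t$ has a regularization which is $O(\e_j^{-k})$ in $\Dp_\Lambda$ for some $k$.
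\end{enumerate}
\end{thm}

Thus power divergences can always be renormalized without enlarging the cone. No invariance under scaling is asked of $\Lambda$. The assumption $N^*I\subset\Lambda$ cannot be dropped (Example \ref{exconormal}).

The same counterterms give the optimal form of Dang's theorem. Let $I$ have codimension $d$ in an open set $U\subset M$. Let $\rho$ be an Euler vector field on $U$, which means that $\rho f-f$ vanishes to second order on $I$ whenever $f$ vanishes on $I$. We assume that $S_\lambda=e^{(\log\lambda)\rho}$ maps $U$ to $U$ for $\lambda\leqslant1$, and that each trajectory tends to a point of $I\cap U$ as $\lambda\to0$. For a cone $\Gamma\subset T^\bullet(U\setminus I)$ with $S_\lambda^*\Gamma\subset\Gamma$ for $\lambda\leqslant 1$, the space $E_s(\Dp_\Gamma(U\setminus I))$ consists of those $t$ for which $(\lambda^{-s}S_\lambda^*t)_{0<\lambda\leqslant1}$ is bounded in $\Dp_\Gamma(U\setminus I)$. With $\overline\Gamma$ the closure in $T^\bullet U$, put
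\[
\Gamma^\sharp=\Gamma\cup N^*I\cup\left\{p\in T_I^\bullet U\ :\ p|_{TI}=p'|_{TI}\text{ for some }p'\in\overline\Gamma\cap T^\bullet_IU\right\}.
\]

\begin{thm}\label{thmB}
Let $s\in\R$. Set $\ell(\lambda)=1+|\log\lambda|$ if $s+d\in\{0,-1,-2,\dots\}$, and $\ell(\lambda)=1$ otherwise. There is a linear extension map $\mathcal R_s$, independent of $\Gamma$, such that for every $\Gamma$ as above:
\begin{enumerate}
\item $\ell(\lambda)^{-1}\lambda^{-s}S_\lambda^*\mathcal R_st$ is bounded in $\Dp_{\Gamma^\sharp}(U)$ when $\lambda\in(0,1]$ and $t$ stays in a bounded subset of $E_s(\Dp_\Gamma(U\setminus I))$;
\item for each $p\in\Gamma^\sharp$ there is $t\in E_s(\Dp_\Gamma(U\setminus I))$ such that \textbf{every} extension of $t$ has $p$ in its wave front set.
\end{enumerate}
\end{thm}

In flat space, with $I=\{h=0\}$, the cone of \cite[Theorem 0.6]{Dang} is $\Gamma\cup N^*I\cup\Xi$, where $\Xi=\{(x,0;\xi,\eta):(x,h;\xi,0)\in\Gamma\text{ for some }h\}$. It contains $\Gamma^\sharp$ and can be much larger. For $\Gamma=\{(x,h;\xi,0):|h|\geqslant|x|,\ h\neq0\}$ in the plane, it contains every covector over $I$, whereas $\Gamma^\sharp$ adds to $\Gamma\cup N^*I$ only the fiber at the origin.

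We turn to singular sets. A \emph{clean arrangement} is a locally finite family $\mathcal Y$ of closed submanifolds, stable under nonempty intersections, such that $T(Y\cap Z)=TY\cap TZ$ for $Y,Z\in\mathcal Y$. The partial diagonals of $M^n$ are an example. A cone $\Lambda$ is \emph{saturated} if, for each $Y\in\mathcal Y$, the part of $\Lambda\cup\underline0$ over $Y$ is stable under addition of covectors conormal to $Y$. In particular $\Lambda$ then contains every $N^*Y$.

\begin{thm}\label{thmC}
Let $X$ be the union of a clean arrangement, $\Lambda$ a saturated cone and $t\in\Dp_\Lambda(M\setminus X)$. Then (a), (b), (c) are equivalent to each other and to:
\begin{enumerate}
\item[(d)] near each point of $X$ there are an extension $u$ of $t$ and an integer $N$ such that $WF(fu)\subset\Lambda$ for all smooth $f$ whose derivatives of order $<N$ vanish on $X$.
\end{enumerate}
\end{thm}

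For an arbitrary closed set $X$, call a smooth vector field \emph{tangent to $X$} if each of its integral curves which meets $X$ stays in $X$. Let $N^*X$ be the cone of covectors which annihilate all these fields. For a submanifold this is the conormal bundle. For the union of the diagonals it lies in the union of their conormal bundles.

\begin{thm}\label{thmD}
Let $X\subset M$ be any closed set and $\Lambda$ any cone containing $N^*X$.
\begin{enumerate}
\item Let $k>0$ and $t\in\Ds{r}_\Lambda(M\setminus X)$. If near each point of $X$ some regularization of $t$ is $O(\e_j^{-k})$ in $\Ds{r}_\Lambda$, then for each $r'<r-k$ there is an extension of $t$ in $\Ds{r'}_\Lambda(M)$. This is false in general for $r'>r-k$.
\item If $t$ has $\Lambda$-moderate growth, then for each $r$ it has an extension in $\Ds{r}_\Lambda(M)$.
\end{enumerate}
However, there are a closed set $X\subset\R^3$, a cone $\Lambda\supset N^*X$ and a distribution of $\Lambda$-moderate growth which has no extension in $\Dp_\Lambda(\R^3)$.
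\end{thm}

So Theorem \ref{thmA} cannot hold for all closed sets. We do not know whether saturation can be weakened to $\Lambda\supset N^*X$ in the equivalence of (a) and (b) for arrangements.

\paragraph{Origin of the methods.}
Decomposition into scales and Taylor subtraction are as in \cite{Meyer,BF,Dang}. Our modification is to keep, in the counterterm at scale $\e$, only the tangential frequencies below $\e^{-1/2}$. Lemma \ref{taylor} is the classical argument of Whitney \cite{Whitney}, compare \cite{DangClosed}. The cone $\Gamma^\sharp$ resembles the microsupport bound for open embeddings in \cite[Chapter VI]{KS}, and $N^*X$ is a smooth analogue of Saito's logarithmic characteristic variety \cite{Saito}. The link between extendible distributions and local cohomology appears in \cite{Kashiwara}. Smoothing by averages of diffeomorphisms goes back to de Rham \cite{deRham}.

\section{Moderate growth and regularizations.}

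\paragraph{Bounded families.}
A bounded family of distributions $v$ is \emph{uniformly $H^r$ at} $p\in T^\bullet M$ if $Bv$ is bounded in $H^r$ for some compactly supported operator $B$ of order $0$, elliptic at $p$. It is \emph{uniformly smooth at $p$} if one $B$ serves for all $r$. For $p=(z_0,\zeta_0)$ in a chart, this amounts to uniform rapid decrease of $\widehat{\chi v}$ in a conic neighborhood of $\zeta_0$, for all $\chi$ supported close to $z_0$. Boundedness in $\Dp_\Lambda$ (resp.\ $\Ds{r}_\Lambda$) means boundedness in $\Dp$ together with uniform smoothness (resp.\ uniform $H^r$ regularity) at each $p\notin\Lambda$. For a sequence whose terms belong to the space, finitely many terms, depending on $p$, may be ignored in this test.

We use the uniform versions of three standard facts, for bounded families with supports in a fixed compact set; see \cite[Chapter 8 and Section 18.1]{Hormander} and \cite{BDH}.
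\begin{enumerate}
\item[(P1)] A bounded family of pseudodifferential operators of order $l$ preserves boundedness in $\Dp$ and uniform smoothness at $p$. It lowers uniform Sobolev regularity at $p$ by at most $l$.
\item[(P2)] Transport by diffeomorphisms which are bounded in $C^\infty$, together with their inverses, gives a family uniformly regular at $p$, if the original family is so on a compact set containing all preimages of $p$.
\item[(P3)] If the family is uniformly smooth at $(x_0,h;\zeta)$ for all $h$ and all $\zeta$ in a compact set $Z\not\ni0$, there is $\chi(x)$, equal to $1$ near $x_0$, such that $\widehat{\chi v}$ is uniformly rapidly decreasing in a conic neighborhood of $Z$.
\end{enumerate}

\begin{lemm}\label{interp}
If $v_j=O(\e_j^{-k})$ in $\Dp_\Lambda$ and $v_j=O(\e_j^a)$ in $\Dp$ for some $a>0$, then $\sum v_j\in\Dp_\Lambda$.
\end{lemm}
\begin{proof}
Near a point outside $\Lambda$, $|\widehat{\chi v_j}(\zeta)|$ is bounded by $C\e_j^a\langle\zeta\rangle^m$ for some $m$, and by $C_r\e_j^{-k}\langle\zeta\rangle^{-r}$ for all $r$. Take the geometric mean with weights $1-\theta$ and $\theta$, where $\theta>0$ is so small that $(1-\theta)a-\theta k>0$. The result is summable in $j$ and rapidly decreasing.
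\end{proof}

\begin{lemm}\label{HB}
For every closed set $X$, every cone $\Lambda$ and $t\in\Dp_\Lambda(M\setminus X)$, we have (a)$\Rightarrow$(c)$\Leftrightarrow$(b).
\end{lemm}
\begin{proof}
An extension gives a constant regularization. Given (c), choose $j$ with $\e_j\leqslant\e<2\e_j$. The pairing in \eqref{growth} equals $\langle u_j,f\rangle+\langle Au_j,g\rangle$. Since a bounded family in $\Dp$ is locally bounded in one Sobolev space, (b) follows after increasing $k$.

Assume (b) and let $\phi\in\D(U)$ equal $1$ near the given point. Choose compactly supported operators $B_1,B_2,\dots$ of order $0$, microsupported outside $\Lambda$, whose elliptic sets cover $T^\bullet U\setminus\Lambda$. Put
\[
q_l(v)=\|v\|_{H^{-k-1}}+\sum_{i\leqslant l}\|B_iv\|_{H^l},\qquad l\geqslant1.
\]
Fix $l$ and take $A$ as in Definition \ref{defgrowth}, of order $l+1$ and elliptic on $WF'(B_i)$ for $i\leqslant l$. Apply the Hahn--Banach theorem on $\D(U)$ with the seminorm
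\[
\varphi\mapsto\inf\{\|f\|_{H^k}+\|g\|_{L^2}:\varphi=f+{}^tAg\}.
\]
We get $v_j\in\Dp(U)$, equal to $t$ where $\dist(\cdot,X)>\e_j/4$, such that $v_j=O(\e_j^{-k})$ in $H^{-k}_{loc}$ and $Av_j=O(\e_j^{-k})$ in $L^2$. By elliptic regularity, $v_j$ is $H^{l+1}$ near these sets $WF'(B_i)$, and $q_l(\phi v_j)=O(\e_j^{-k})$.

Let $\theta_j$ be smooth, equal to $1$ where $\dist(\cdot,X)\leqslant\e_j/3$ and to $0$ where $\dist(\cdot,X)\geqslant\e_j/2$. Put $u_{l,j}=(1-\theta_j)\phi t+G(\theta_j\phi v_j)$, where $G$ is a mollifier. As its radius shrinks, $1-G$ tends to $0$ among operators of order $1$. So we can choose $G$, depending on $l$ and $j$, such that $q_l(u_{l,j}-\phi v_j)\leqslant1$ and $(u_{l,j})_j$ regularizes $\phi t$. Then $u_{l,j}\in\Dp_\Lambda$ and $q_l(u_{l,j})\leqslant C_l\e_j^{-k}$.

Finally let $l(j)$ be the largest $l\leqslant j+1$ with $C_l\leqslant2^jC_1$. Since $l(j)\to\infty$, the sequence $u_j=u_{l(j),j}$ is $O(\e_j^{-k-1})$ for every $q_l$. This is (c).
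\end{proof}

\paragraph{The local problem.}
Local extensions are glued by a partition of unity. To construct an extension from a regularization, we may therefore multiply by a cutoff and work in a chart $U\subset\R^\nu$, with all $u_j$ supported in a compact set $K$. We may also start the sequence at any index. The differences $t_j=u_{j+1}-u_j$ satisfy, for some $m$,
\begin{equation}\label{local}
\supp t_j\subset K\cap\{\dist(\cdot,X)\leqslant C\e_j\},\qquad|\langle t_j,f\rangle|\leqslant C\e_j^{-k}\|f\|_{C^m}.
\end{equation}
If the \emph{counterterms} $c_j$ are supported in $X$, then
\begin{equation}\label{series}
u=u_0+\sum_j(t_j-c_j)
\end{equation}
extends $t$ as soon as the series converges.

\begin{lemm}\label{taylor}
Assume \eqref{local} and let $N>m$. There are finite combinations $c_j^0$ of derivatives of order $<N$ of Dirac masses, at points of $X$ within distance $O(\e_j)$ of $K$, such that
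\[
|\langle t_j-c_j^0,f\rangle|\leqslant C_N\e_j^{N-k-m}\|f\|_{C^N}.
\]
\end{lemm}
\begin{proof}
Rescale a periodic partition of unity to get one, $(\theta_Q)$, at scale $\e_j$. When $\supp\theta_Q$ meets $\supp t_j$, pick $z_Q\in X$ within distance $O(\e_j)$ of it. Let $P_Qf$ be the Taylor polynomial of $f$ at $z_Q$ of degree $N-1$, and set $\langle c_j^0,f\rangle=\sum_Q\langle t_j,\theta_QP_Qf\rangle$. By Leibniz' rule and bounded overlap, $\sum_Q\theta_Q(f-P_Qf)$ has $C^m$ norm at most $C\e_j^{N-m}\|f\|_{C^N}$.
\end{proof}

These counterterms have no microlocal regularity. The rest of the paper constructs better ones.

\section{The extension theorem for submanifolds.}\label{secsub}

We work in $\R^{n+d}$ with coordinates $(x,h)$, dual coordinates $(\xi,\eta)$ and $I=\{h=0\}$. For a compactly supported distribution $v$, put
\[
\mu_\alpha(v)=\int h^\alpha v(\cdot,h)\,dh,\qquad T_Nv=\sum_{|\alpha|\leqslant N}\frac{(-1)^{|\alpha|}}{\alpha!}\,\mu_\alpha(v)\otimes\partial_h^\alpha\delta .
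\]
Then $\widehat{T_Nv}$ is the Taylor polynomial of $\widehat v$ in $\eta$ at $\eta=0$. Fix $\beta\in\D(\R^n)$, supported in the unit ball and equal to $1$ near $0$, and let $J_j=\beta(\e_j^{1/2}D_x)$. The $J_j$ are bounded among operators of order $0$, and
\begin{equation}\label{highfreq}
\e_j^{-l/2}(1-J_j)\text{ is bounded among operators of order }l,\text{ for every }l\geqslant0.
\end{equation}

\begin{prop}\label{moments}
Assume \eqref{local} with $X=I$. If $\Lambda\supset N^*I$ and $t_j=O(\e_j^{-k})$ in $\Dp_\Lambda$, then $J_jT_Nt_j=O(\e_j^{-k-m})$ in $\Dp_\Lambda$ for every $N$.
\end{prop}

The moments are read at $\eta=0$, while regularity is only known near some direction $(\xi_0,\eta_0)$. We can pass from one to the other because, at low frequencies, $\widehat{t_j}$ is nearly a polynomial in $\eta$.

\begin{proof}
Each $J_jT_Nt_j$ is supported in $I$ and has smooth coefficients, so it lies in $\Dp_{N^*I}$. The sequence is $O(\e_j^{-k})$ in $\Dp$. It remains to consider, for large $j$, a point $(x_0,0;\xi_0,\eta_0)\notin\Lambda$. Here $\xi_0\neq0$, and we normalize $|\xi_0|=1$.

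The supports of the $t_j$ shrink to $I$, so a cutoff in $h$ has no effect for large $j$. Hence there are $\chi(x)$ equal to $1$ near $x_0$, a conic neighborhood $V$ of $\xi_0$ and $a>0$ such that $F_j=\widehat{\chi t_j}$ satisfies, for all $r$,
\begin{equation}\label{ball}
|F_j(\xi,\eta)|\leqslant C_r\e_j^{-k}|\xi|^{-r}\quad\text{if }\xi\in V,\ \big|\eta-|\xi|\eta_0\big|\leqslant a|\xi|.
\end{equation}
Inserting a cutoff in $h$ at scale $\e_j$ in \eqref{local}, we also have everywhere
\[
|\partial_\eta^\gamma F_j(\xi,\eta)|\leqslant C_\gamma\,\e_j^{|\gamma|-k-m}(1+|\xi|+|\eta|)^m.
\]
Let $\xi\in V$ with $1\leqslant|\xi|\leqslant\e_j^{-1/2}$, so that $\e_j|\xi|\leqslant|\xi|^{-1}$. Given $r$, take an integer $D>\max(N,m+r)$, and let $P$ be the Taylor polynomial of $F_j(\xi,\cdot)$ at $0$ of degree $D-1$. On the ball in \eqref{ball},
\[
|F_j-P|\leqslant C\e_j^{-k-m}|\xi|^m(\e_j|\xi|)^D\leqslant C\e_j^{-k-m}|\xi|^{-r}.
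\]
So the polynomial $y\mapsto P(|\xi|y)$ is $O(\e_j^{-k-m}|\xi|^{-r})$ on the fixed ball $|y-\eta_0|\leqslant a$. All norms on polynomials of degree $<D$ are equivalent, so its coefficients obey the same bound. For $|\alpha|\leqslant N$ this gives
\[
|\widehat{\chi\mu_\alpha(t_j)}(\xi)|=|\partial_\eta^\alpha F_j(\xi,0)|\leqslant C_r\e_j^{-k-m}|\xi|^{-r}.
\]
The symbol of $J_j$ vanishes for $|\xi|>\e_j^{-1/2}$. Therefore $\e_j^{k+m}J_j(\chi\mu_\alpha(t_j))$ is uniformly smooth at $(x_0,\xi_0)$. The same holds with $1-\chi$ in place of $\chi$, by (P1). Tensoring with $\partial^\alpha_h\delta$ gives uniform smoothness at $(x_0,0;\xi_0,\eta_0)$, since $|\eta|\leqslant C|\xi|$ near this covector.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{HB} we need only prove (c)$\Rightarrow$(a). Take $N\geqslant k+m$ and $c_j=J_jT_Nt_j$. Then
\[
t_j-c_j=(1-T_N)t_j+(1-J_j)T_Nt_j.
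\]
In $\Dp$, the first term is $O(\e_j^{N+1-k-m})$ by Taylor's formula in $h$ and \eqref{local}. The second is $O(\e_j)$ by \eqref{highfreq}. By Proposition \ref{moments}, $t_j-c_j=O(\e_j^{-k-m})$ in $\Dp_\Lambda$. Lemma \ref{interp} shows that the extension \eqref{series} lies in $\Dp_\Lambda$.
\end{proof}

\begin{ex}\label{exconormal}
\upshape The cone must contain $N^*I$ in general. In the plane, let $\Lambda$ be the fiber at the origin. For $l\geqslant1$, let $g_l\geqslant0$ be smooth, of integral $2^l$, and supported in the disc of radius $2^{-l-1}$ about $(1/l,2^{-l})$. The partial sums of $t=\sum g_l$ show that (c) holds. An extension in $\Dp_\Lambda$ would be smooth away from the origin, hence equal to $\sum g_l$ there. If it had order $L$ near $0$, testing it on a bump of radius $1/(2l)$ at $(1/l,0)$ would give $2^l\leqslant Cl^L$ for large $l$, which is impossible.
\end{ex}

\section{Weakly homogeneous distributions.}

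\subsection{The cone $\Gamma^\sharp$.}
Euler vector fields are locally conjugate \cite[Theorem 0.2]{Dang}. So each point of $I$ has a chart $W=W_1\times\{|h|<4\}$ in which $S_\lambda(x,h)=(x,\lambda h)$. Stability of $\Gamma$ reads
\begin{equation}\label{stable}
(x,\lambda h;\xi,\eta)\in\Gamma\implies(x,h;\xi,\lambda\eta)\in\Gamma,\qquad0<\lambda\leqslant1,
\end{equation}
and it passes to $\overline\Gamma$. Let $\Sigma=\{(x,\xi):\xi\neq0,\ (x,0;\xi,0)\in\overline\Gamma\}$. Letting $\lambda\to0$ at $h=0$, we see that over $I$
\[
\Gamma^\sharp=\{(x,0;\xi,\eta)\in T^\bullet W:\ \xi=0\text{ or }(x,\xi)\in\Sigma\}.
\]
This set is closed and contains the part of $\overline\Gamma$ over $I$. Hence $\Gamma^\sharp$ is a cone.

If $(x_0,\xi_0)\in\Sigma$, there is a unit vector $\omega$ such that
\begin{equation}\label{ray}
(x_0,a\omega;\xi_0,0)\in\Gamma\qquad\text{for }0<a<4.
\end{equation}
Indeed, take points $(x_l,h_l;\xi_l,\eta_l)$ of $\Gamma$ tending to $(x_0,0;\xi_0,0)$ with $h_l/|h_l|\to\omega$, and apply \eqref{stable} with $\lambda=|h_l|/a$. This also proves the inclusion $\Gamma^\sharp\subset\Gamma\cup N^*I\cup\Xi$ stated in the introduction.

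\subsection{The extension map.}
We prove part 1 of Theorem \ref{thmB}. All estimates are uniform for $t$ in a bounded set.

\textbf{Step 1. Construction.}
Let $N=\max(-1,\lfloor-s-d\rfloor)$ and $T=T_N$, with $T_{-1}=0$. Then $s+d+N+1>0$, and $s+d+|\alpha|\leqslant0$ for $|\alpha|\leqslant N$. Choose $\psi(h)$ supported in $1/2\leqslant|h|\leqslant2$ with $\sum_{j\geqslant0}\psi(h/\e_j)=1$ for $0<|h|\leqslant1$. For $\phi\in\D(W_1\times\{|h|<1\})$, put
\begin{equation}\label{Rs}
t_j=\psi(h/\e_j)\phi t,\qquad u_\phi=\sum_{j\geqslant0}(t_j-J_jTt_j).
\end{equation}
Take a locally finite family of such functions $\phi$, with sum $1$ near $I$. Take cutoffs $\tilde\phi$ in the same charts, equal to $1$ near $\supp\phi$ and with locally finite supports. We define
\[
\mathcal R_st=\Big(1-\sum\phi\Big)t+\sum\tilde\phi\,u_\phi .
\]
Away from $I$ the required bound is the hypothesis on $t$. Points of $I$ have arbitrarily small neighborhoods stable by $S_\lambda$, and $S_\lambda^*\tilde\phi$ is bounded in $C^\infty$ on them. So it suffices to study one $u_\phi$ near $I$.

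\textbf{Step 2. Boundedness in $\Dp$.}
Write $D_av(x,h)=a^sv(x,h/a)$, so that $\lambda^{-s}S_\lambda^*=D_{1/\lambda}$. The operator $D_a$ commutes with $T$ and $J_j$, and multiplies $\mu\otimes\partial_h^\alpha\delta$ by $a^{s+d+|\alpha|}$. We have $t_j=D_{\e_j}w_j$, where
\[
w_j=\psi(h)\,\phi(x,\e_jh)\,\e_j^{-s}S_{\e_j}^*t
\]
is a bounded sequence with fixed compact support. Set $a_j=\e_j/\lambda$ and $e=\sum_j(1-J_j)Tt_j$. For any fixed $a_*\in(0,1]$,
\begin{equation}\label{four}
D_{1/\lambda}u_\phi=\sum_{a_j\leqslant a_*}D_{a_j}(1-T)w_j+\sum_{a_j>a_*}D_{a_j}w_j-\sum_{a_j>a_*}D_{a_j}Tw_j+D_{1/\lambda}e.
\end{equation}
The Fourier transform of a term of the first sum is at most
\begin{equation}\label{rem}
Ca_j^{s+d+N+1}|\eta|^{N+1}\sup_{|\gamma|=N+1,\ 0\leqslant\theta\leqslant a_*}|\widehat{h^\gamma w_j}(\xi,\theta\eta)|.
\end{equation}
So this sum converges and is bounded in $\mathcal S'$. The second sum vanishes for $|h|<a_*/2$. The third is $O(\ell(\lambda))$, because
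\begin{equation}\label{geom}
\sum_{a_*<a_j\leqslant1/\lambda}a_j^{s+d+|\alpha|}\leqslant C\ell(\lambda),\qquad|\alpha|\leqslant N.
\end{equation}
Finally, the coefficients of $e$ are constant multiples of
\begin{equation}\label{ecoef}
\sum_j\e_j^{s+d+|\alpha|}(1-J_j)\mu_\alpha(w_j).
\end{equation}
These series converge by \eqref{highfreq}, and $D_{1/\lambda}$ multiplies them by $\lambda^{-s-d-|\alpha|}\leqslant1$. This proves the convergence of \eqref{Rs} and the bound in $\Dp$.

\textbf{Step 3. The microlocal bound.}
Let $p=(x_0,0;\xi_0,\eta_0)\notin\Gamma^\sharp$. Then $\xi_0\neq0$, and for some $j_0$ we have $(x_0,h;\xi_0,0)\notin\Gamma$ when $0<|h|\leqslant2\e_{j_0}$. The terms $j<j_0$ of \eqref{Rs} cause no trouble: $D_{1/\lambda}t_j$ vanishes for $|h|<\e_j/2$, and $D_{1/\lambda}J_jTt_j$ is bounded in $\Dp_{N^*I}$. So we restrict all sums to $j\geqslant j_0$.

Since $S_{\e_j}^*t=S_{\e_{j_0}}^*S_{\e_{j-j_0}}^*t$, the sequence $(w_j)_{j\geqslant j_0}$ is uniformly smooth at $(x_0,h;\xi_0,0)$ for all $h$. By (P3) there is $\chi(x)$, equal to $1$ near $x_0$, such that the $\widehat{\chi h^\gamma w_j}$, $|\gamma|\leqslant N+1$, are uniformly rapidly decreasing in a conic neighborhood $V$ of $(\xi_0,0)$. In particular the moments $\mu_\alpha(w_j)$ are uniformly smooth at $(x_0,\xi_0)$.

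Choose $a_*$ so small that $(\xi,\theta\eta)\in V$ for $0\leqslant\theta\leqslant a_*$ and $(\xi,\eta)$ in a conic neighborhood of $(\xi_0,\eta_0)$. By \eqref{rem} applied to $\chi w_j$, the first sum in \eqref{four} is uniformly smooth at $p$. The second vanishes near $I$. The third, divided by $\ell(\lambda)$, is uniformly smooth at $p$ by \eqref{geom}. So is the last term, because \eqref{ecoef} is smooth at $(x_0,\xi_0)$ by \eqref{highfreq} and (P1).\qed

\subsection{Optimality of the wave front set.}
We prove part 2 of Theorem \ref{thmB}, starting with two remarks.

First, for $t\in\Dp_\Gamma(U\setminus I)$ it is enough to check the scaling bound near the points of $I$. Indeed, some $S_{\lambda_0}$ sends a neighborhood of any given point into a set where the bound has been checked. For $\lambda\leqslant\lambda_0$ we write $S_\lambda^*=S_{\lambda_0}^*S_{\lambda/\lambda_0}^*$, and for $\lambda\geqslant\lambda_0$ we use (P2). In both cases the stability of $\Gamma$ concludes.

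Second, suppose that in a chart $|h|^{2q}t$ extends to a continuous function $t^{(q)}$ for large $q$. A distribution supported in $I$ is locally annihilated by a power of $|h|^2$. So every extension $u$ of $t$ satisfies $|h|^{2q}u=t^{(q)}$ near a given point, for $q$ large. It therefore suffices to have $p\in WF(t^{(q)})$ for all large $q$.

\emph{The case $p\in\Gamma$.} Take $t$ compactly supported in $U\setminus I$, with wave front set the ray through $p$ \cite[Theorem 8.1.4]{Hormander}.

\emph{The case $p\in N^*I$.} Take $t=\phi\,|h|^{s+\ii}$, with $\phi\in\D(W)$ equal to $1$ near the base point. The scaled family is bounded in $C^\infty(W\setminus I)$. The function $|h|^{2q+s+\ii}$ is singular at $h=0$, independent of $x$ and invariant under $O(d)$. So its wave front set is all of $N^*I$.

\emph{The case $p=(x_0,0;\zeta_0)$ with $\zeta_0=(\xi_0,\eta_0)$ and $(x_0,\xi_0)\in\Sigma$.} Take $\omega$ as in \eqref{ray}, $R_l=4^l$, $z_l=(x_0,R_l^{-1/2}\omega)$, $B>|s|$, and a test function $g$ equal to $1$ near $0$. For $l_0$ large, the terms of
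\[
t(z)=\sum_{l\geqslant l_0}R_l^{-B}e^{\ii R_lz\cdot\zeta_0}\,g\big(R_l^{3/4}(z-z_l)\big)
\]
have disjoint supports in $W\setminus I$, and the sum is continuous on $W$.

On a compact subset of $W\setminus I$, the function $\lambda^{-s}S_\lambda^*t$ involves a bounded number of terms, all with $R_l$ comparable to $\lambda^{-2}$. Each is $e^{\ii R_lx\cdot\xi_0}$ times an amplitude whose derivatives of order $b$ are $O(R_l^{3b/4})$. This amplitude is supported within $O(R_l^{-1/4})$ of the half-line $\{(x_0,a\omega):a>0\}$. So the family is uniformly smooth at all points off this half-line and, by integration by parts, in all directions other than $(\xi_0,0)$. By \eqref{ray}, $t\in E_s(\Dp_\Gamma(U\setminus I))$.

The same integration by parts shows that the wave front set of $t^{(q)}=|h|^{2q}t$ on $W$ lies in the ray through $p$. It is not empty, since
\[
|(\xi_0\cdot\partial_x)^bt^{(q)}(z_l)|=|\xi_0|^{2b}R_l^{b-B-q}
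\]
is unbounded for large $b$. Hence $p\in WF(t^{(q)})$.\qed

\section{The extension theorem for arrangements.}

We recall some facts on the local cohomology $H^q_{\mathfrak a}(F)$, where $\mathfrak a$ is an ideal of a Noetherian ring $R$ and $F$ is any $R$-module \cite[Chapters 1, 3 and 4]{BS}. The $H^q_{\mathfrak a}$ are the derived functors of
\[
H^0_{\mathfrak a}(F)=\{v\in F:\mathfrak a^Nv=0\text{ for some }N\}.
\]
They equal $\varinjlim_N\operatorname{Ext}^q_R(R/\mathfrak a^N,F)$ and depend only on the radical of $\mathfrak a$. If $R\to R'$ is a morphism of Noetherian rings and $F$ is an $R'$-module, then $H^q_{\mathfrak a}(F)=H^q_{\mathfrak aR'}(F)$. Finally, there is an exact Mayer--Vietoris sequence
\begin{equation}\label{MV}
H^q_{\mathfrak a}(F)\oplus H^q_{\mathfrak b}(F)\to H^q_{\mathfrak a\cap\mathfrak b}(F)\to H^{q+1}_{\mathfrak a+\mathfrak b}(F).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmC}]
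By Lemma \ref{HB} it suffices to prove (c)$\Rightarrow$(d)$\Rightarrow$(a).

\textbf{Step 1.} Assume (c). Take $N>k+m$ and define $u$ by \eqref{series}, with the counterterms $c_j^0$ of Lemma \ref{taylor}. If $f$ is as in (d), then $fc_j^0=0$. So $ft_j=f(t_j-c_j^0)$ is $O(\e_j^{N-k-m})$ in $\Dp$ and $O(\e_j^{-k})$ in $\Dp_\Lambda$. By Lemma \ref{interp}, $fu\in\Dp_\Lambda$. This is (d).

\textbf{Step 2.} Fix $z\in X$. Let $\Dp_z$ be the space of germs of distributions at $z$, and $F\subset\Dp_z$ the germs with wave front set in $\Lambda$. For each of the finitely many $Y\in\mathcal Y$ through $z$, choose defining functions $h^Y$ with independent differentials. By cleanness, a system of defining functions of $Y\cap Z$ can be extracted from $(h^Y,h^Z)$. Hence $(h^Y,h^Z)$ and $h^{Y\cap Z}$ generate the same ideal of smooth germs.

Let $R$ be the $\mathbb C$-algebra generated by all the $h^Y$ and by the finitely many smooth coefficients which express these equalities of ideals. It is Noetherian, it acts on $F$, and its ideals $\mathfrak a_Y=(h^Y)$ satisfy $\mathfrak a_Y+\mathfrak a_Z=\mathfrak a_{Y\cap Z}$. We claim that
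\begin{equation}\label{vanish}
H^q_{\mathfrak a_{Y_1}\cap\dots\cap\mathfrak a_{Y_l}}(F)=0\qquad\text{for all }q\geqslant1.
\end{equation}

For $l=1$, let the polynomial ring $P=\mathbb C[h]$ act through $h^{Y_1}$, and let $\mathfrak m=(h)$. Lemma \ref{koszul} of the appendix says that $\operatorname{Ext}^q_P(P/\mathfrak m,F)=0$ for $q\geqslant1$. The same holds for $P/\mathfrak m^N$, which has a finite filtration with quotients $P/\mathfrak m$. Passing to the limit and changing rings gives the claim.

For $l>1$, use \eqref{MV} with $\mathfrak a=\bigcap_{i<l}\mathfrak a_{Y_i}$ and $\mathfrak b=\mathfrak a_{Y_l}$. The ideal $\mathfrak a+\mathfrak b$ has the same radical as $\bigcap_{i<l}\mathfrak a_{Y_i\cap Y_l}$. So the outer terms vanish by induction, which proves \eqref{vanish}.

\textbf{Step 3.} Let $\mathfrak c$ be the intersection of all the $\mathfrak a_Y$. Its zero set is the germ of $X$. Since $H^1_{\mathfrak c}(F)=0$, the map $H^0_{\mathfrak c}(\Dp_z)\to H^0_{\mathfrak c}(\Dp_z/F)$ is onto. If $u$ is as in (d), its class in $\Dp_z/F$ is annihilated by $\mathfrak c^N$. So there is a germ $c$, annihilated by a power of $\mathfrak c$, with $u-c\in F$. Then $c$ is supported in $X$, and $u-c$ is the required extension near $z$.
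\end{proof}

\section{The extension theorem for closed sets.}

\subsection{Sobolev wave front sets.}
We prove parts 1 and 2 of Theorem \ref{thmD}. The counterterms of Lemma \ref{taylor} will be smoothed along $X$ by the operators $A_\sigma$ of Lemma \ref{average} in the appendix.

We place ourselves in the setting \eqref{local}, with $t_j=O(\e_j^{-k})$ in $\Ds{r}_\Lambda$, and enlarge $K$ slightly so that it contains the supports of the $c^0_j$. Put $\theta=r-r'>k$. Choose $\delta\in(k/\theta,1)$, integers $L\geqslant\theta$ and $b>|r'|+\nu$, and then $N$ so large that
\[
N-k-m-\delta(N+b)>0.
\]
Let $\sigma_j=\e_j^\delta$ and $c_j=A_{\sigma_j}c_j^0$. By Lemma \ref{average}(i) and (ii), $c_j$ is supported in $X$ and $WF(c_j)\subset N^*X\subset\Lambda$. Write
\[
t_j-c_j=(1-A_{\sigma_j})t_j+A_{\sigma_j}(t_j-c_j^0),
\]
and fix $p\notin\Lambda$. By (iii), the first term is $O(\e_j^{\delta\theta-k})$ in $\Dp$ and, for large $j$, microlocally in $H^{r'}$ at $p$. The second is $O(\e_j^{N-k-m})$ in $\Dp$. By (ii), its localized Fourier transform near $p$ is
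\[
O\big(\e_j^{N-k-m-\delta(N+b)}\langle\zeta\rangle^{-b}\big).
\]
All these powers of $\e_j$ are positive. So \eqref{series} converges and its sum is $H^{r'}$ at $p$. This gives the extension in part 1. Applied locally, together with Lemma \ref{HB}, it gives part 2.

\paragraph{Optimality of the loss.}
In the plane take $X=\{h=0\}$, $\Lambda=N^*X$, and $R_j=\e_j^{-1-\gamma}$ with $\gamma>0$. Let $g_j$ be $e^{\ii R_jx}$ times a rescaled bump of radius $\e_j/4$ at $(0,\e_j)$, with $\|g_j\|_{L^2}=1$. The supports are disjoint, and the partial sums of $t=\sum\e_j^{-k}R_j^{-r}g_j$ are $O(\e_j^{-k})$ in $H^r$. The $g_j$ concentrate at frequency $R_j$ at the covector $(0,0;1,0)$. If an extension $u$ is $H^{r'}$ there, then
\[
\e_j^{-k}R_j^{-r}=\langle u,\overline{g_j}\rangle=O(R_j^{-r'}).
\]
This forces $r'\leqslant r-k/(1+\gamma)$. As $\gamma$ is arbitrary, no $r'>r-k$ is possible in general.\qed

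\subsection{A counterexample for the $C^\infty$ wave front set.}
We prove the last assertion of Theorem \ref{thmD}. The coordinates on $\R^3$ are $(y,x,h)$, and $\Lambda$ is the cone of covectors which annihilate $\partial_y$.

\textbf{Step 1. The set and the distribution.}
For $l\geqslant2$ let $R_l=16^l$ and $w_l=R_l^{-n_l}$, where the sequence $(n_l)$ of positive integers takes every value infinitely often. Let $\theta\geqslant0$ be a nonzero test function supported in $[-1,1]$. Let $b\neq0$ be a real smooth $1$-periodic function of mean zero, whose positive and negative parts $b^\pm$ have disjoint supports. Put
\begin{gather*}
a_l(x)=\theta\big(R_l(x-2^{-l})\big)\,b(R_l^2x),\\
Z_l=(\supp a_l^-\times\{0\})\cup(\supp a_l^+\times\{w_l\}),\qquad X=\R\times\Big(\{(0,0)\}\cup\bigcup_lZ_l\Big).
\end{gather*}
The set $X$ is closed and $\partial_y$ is tangent to it, so $N^*X\subset\Lambda$. Define
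\[
v_l=w_l^{-1}\,\theta(y)e^{\ii R_ly}\,a_l(x)\,\delta(h-2w_l),\qquad t=\sum_lv_l\in\Dp_\Lambda(\R^3\setminus X).
\]
The sum is locally finite outside $X$.

\textbf{Step 2. Moderate growth.}
The function $b$ has periodic primitives of all orders. Integration by parts gives $\widehat{a_l}(\xi)=O(R_l^{-\infty})$ for $|\xi|\leqslant CR_l$, whatever $C$ is. Let $\tau$ be dual to $y$, and consider a cone $|\xi|+|\eta|\leqslant C|\tau|$. There
\[
|w_l\widehat{v_l}|=|\widehat\theta(\tau-R_l)\,\widehat{a_l}(\xi)|
\]
is uniformly rapidly decreasing: use the first factor if $|\tau-R_l|\geqslant|\tau|/2$, and the second otherwise. Thus $(w_lv_l)$ is bounded in $\Dp_\Lambda$.

The support of $v_l$ is within distance $2w_l$ of $X$. So $u_j=\sum_{2w_l>\e_j}v_l$ is a regularization of $t$. It has $O(j+1)$ terms and is therefore $O(\e_j^{-2})$ in $\Dp_\Lambda$. By Lemma \ref{HB}, $t$ has $\Lambda$-moderate growth.

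\textbf{Step 3. There is no extension.}
Suppose that $u\in\Dp_\Lambda(\R^3)$ extends $t$, and let $L$ be its order on a large ball. Choose a polynomial $P$ such that $P$ at $0$, and $P-1$ at $1$, vanish together with their first $L$ derivatives. Choose a smooth $1$-periodic $g$, equal to $1$ near $\supp b^+$ and to $0$ near $\supp b^-$.

The discs of radius $R_l^{-1/2}$ about the points $(2^{-l},0)$ are disjoint. Let $\Theta_l(x,h)$ be a rescaled cutoff supported in the $l$-th disc, equal to $1$ on the disc of half the radius. Set
\[
f_l=\theta(y)e^{-\ii R_ly}\,\Theta_l\,g(R_l^2x),\qquad\tilde f_l=\theta(y)e^{-\ii R_ly}\,\Theta_l\,P(h/w_l).
\]
Over the $l$-th disc, $u-v_l$ is supported in $X$ and has order at most $L$. The derivatives of $f_l-\tilde f_l$ of order at most $L$ vanish on $X$. By \cite[Theorem 2.3.3]{Hormander}, $u-v_l$ annihilates this function. Hence
\[
\langle u,f_l-\tilde f_l\rangle=w_l^{-1}\|\theta\|_{L^2}^2\left(\int a_l^+-P(2)\int a_l\right)\sim c\,R_l^{n_l-1},\qquad c>0.
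\]

Now let $l\to\infty$ along the indices with $n_l=2L+2$. We have $\langle u,f_l\rangle=O(R_l^{2L})$ because $u$ has order $L$. The function $\tilde f_l$ is $e^{-\ii R_ly}$ times an amplitude whose derivatives of order $q$ are $O(R_l^{(2L+2)\deg P+q/2})$. Since $dy\notin WF(u)$ at every point, $\langle u,\tilde f_l\rangle=O(R_l^{-\infty})$. We obtain $R_l^{2L+1}=O(R_l^{2L})$, a contradiction.\qed

\section{Appendix.}

\paragraph{The Koszul complex of $\Dp_\Lambda$.}
Let $e_1,\dots,e_d$ be the standard basis of $\mathbb C^d$, let $\iota_i$ be the contraction dual to $e_i$, and put $\kappa=\sum_ih_i\,e_i\wedge$.

\begin{lemm}\label{koszul}
Let $\Lambda$ be saturated with respect to $I=\{h=0\}$, and let $F$ be the space of germs of $\Dp_\Lambda$ at a point of $I$. Then the complex $(F\otimes\bigwedge^\bullet\mathbb C^d,\kappa)$ is exact in every degree $q\geqslant1$.
\end{lemm}
\begin{proof}
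Let $v$ have degree $q\geqslant1$ and $\kappa v=0$. Since $\kappa$ commutes with cutoffs, we may assume that $v$ has small compact support.

\textbf{Step 1.} We reduce to the case where $v$ is smooth outside $I$. Outside $I$ we have $v=\kappa w$, with $w=|h|^{-2}\sum h_i\iota_iv$. Put $w_j=\psi(h/\e_j)w$, with $\psi$ as in \eqref{Rs}. Then $w_j$ is $v$ multiplied by a smooth matrix whose $C^l$ norm is $O(2^{j(l+1)})$ for each $l$. So $2^{-j^2/2}w_j$ is bounded in $\Dp_\Lambda$.

Let $G_j$ be the convolution with a standard mollifier of radius $c\,2^{-j^2}$, with $c$ small. The operators $2^{j^2}(1-G_j)$ are bounded among operators of order $1$. By (P1), $w'=\sum_j(1-G_j)w_j$ lies in $\Dp_\Lambda$, and it has compact support. Outside $I$, $w-w'=\sum G_jw_j$ is a locally finite sum of smooth functions. We replace $v$ by $v-\kappa w'$.

\textbf{Step 2.} Identify $e_i$ with $d\eta_i$. The Fourier transform turns $\kappa$ into $\ii\,d_\eta$, so $\widehat v$ is a closed $q$-form in $\eta$. By the Poincar\'e lemma, $v=\kappa w''$, where
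\begin{align*}
\widehat{w''}(\xi,\eta)&=-\ii\sum_i\eta_i\iota_i\int_0^1\tau^{q-1}\,\widehat v(\xi,\tau\eta)\,d\tau,\\
w''(x,h)&=-\sum_i\iota_i\partial_{h_i}\int_0^1\tau^{q-1-d}\,v(x,h/\tau)\,d\tau .
\end{align*}
Near a point with $h\neq0$, only values of $\tau$ bounded away from $0$ contribute to the second integral. So $w''$ is smooth outside $I$.

Let $p=(x_0,0;\xi_0,\eta_0)\notin\Lambda$. By saturation and Step 1, $\xi_0\neq0$ and no covector $(x_0,h;\xi_0,\eta)$ lies in $WF(v)$. By (P3), $\widehat{\chi v}$ is rapidly decreasing in a conic neighborhood of the segment $\{(\xi_0,\tau\eta_0):0\leqslant\tau\leqslant1\}$, for some $\chi(x)$ equal to $1$ near $x_0$. The map $v\mapsto w''$ commutes with $\chi(x)$. So the first formula gives $p\notin WF(w'')$.
\end{proof}

\paragraph{Smoothing along a closed set.}

\begin{lemm}\label{average}
Let $X$ be closed in an open set $U\subset\R^\nu$, let $K\subset U$ be compact and let $L\geqslant1$ be an integer. There are linear operators $A_\sigma$, $0<\sigma\leqslant1/L$, from distributions supported in $K$ to $\mathcal E'(U)$, with the following properties.
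\begin{enumerate}
\item[(i)] If $\supp v\subset X$, then $\supp A_\sigma v\subset X$. Bounded families are sent to bounded families, uniformly in $\sigma$.
\item[(ii)] For $(z_0,\zeta_0)\notin N^*X$ there are $\chi\in\D(U)$ with $\chi(z_0)\neq0$ and a conic neighborhood $V$ of $\zeta_0$ such that, for all $N,b\in\mathbb N$, the bound $|\langle v,f\rangle|\leqslant\|f\|_{C^N}$ implies
\[
|\widehat{\chi A_\sigma v}(\zeta)|\leqslant C_{N,b}\,\sigma^{-N-b}\langle\zeta\rangle^{-b},\qquad\zeta\in V.
\]
\item[(iii)] If $v$ runs over a bounded family, then $\sigma^{-L}(1-A_\sigma)v$ is bounded. If moreover the family is uniformly $H^r$ at $p$ and $0\leqslant\theta\leqslant L$, then $\sigma^{-\theta}(1-A_\sigma)v$ is uniformly $H^{r-\theta}$ at $p$ for $\sigma$ small enough.
\end{enumerate}
\end{lemm}
\begin{proof}
\textbf{Step 1. Construction.}
A smooth multiple of a field tangent to $X$ is tangent to $X$, since its integral curves lie in those of the field. So there is a countable family of tangent fields, compactly supported in $U$, such that no covector outside $N^*X$ annihilates all of them. List them as $Y_1,Y_2,\dots$, \emph{each one being repeated infinitely often}. Put $V_i=c_iY_i$, with $c_i>0$ so small that $\|V_i\|_{C^i}\leqslant c\,2^{-i}$. For $\tau=(\tau_i)_{i\geqslant1}$ with $|\tau_i|\leqslant1$, let
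\[
\Phi_\tau=\lim_{i\to\infty}e^{\tau_iV_i}\circ\dots\circ e^{\tau_1V_1}.
\]
This is the flow at time $1$ of the time-dependent field which equals $2^i\tau_iV_i$ on consecutive intervals of length $2^{-i}$. That field is bounded in every $C^l$, uniformly in time and in $\tau$. By Gronwall's lemma:
\begin{itemize}
\item $\Phi_{\sigma\tau}(z)$ and $\Phi_{\sigma\tau}^{-1}(z)$ are smooth in $(\sigma,z)\in[0,1]\times\R^\nu$, with derivatives bounded uniformly in $\tau$;
\item the composition $\Psi_i$ of the factors of $\Phi_{\sigma\tau}$ of index $>i$ tends to the identity in $C^\infty$ as $i\to\infty$, uniformly in $(\sigma,\tau)$.
\end{itemize}
For $c$ small, all the $\Phi_\tau(K)$ lie in one compact subset of $U$. Since $X$ is closed, $\Phi_\tau(K\cap X)\subset X$.

Let $\mathbb P$ be the product of infinitely many copies of a probability measure with density in $\D((-1,1))$. Set
\[
\langle B_\sigma v,f\rangle=\int\langle v,f\circ\Phi_{\sigma\tau}\rangle\,d\mathbb P(\tau),\qquad A_\sigma=\sum_{l=1}^L(-1)^{l+1}\binom Ll B_{l\sigma}.
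\]
Property (i) is clear.

\textbf{Step 2. Proof of (ii).}
Some field $Y$ of the list has $\zeta_0\cdot Y(z_0)\neq0$. Fix an index $i$ with $Y_i=Y$, so large that $|\zeta\cdot(\Psi_{i*}Y)(z)|\geqslant c'|\zeta|$ for all $\sigma,\tau$, all $z$ near $z_0$ and all $\zeta$ in a conic neighborhood $V$ of $\zeta_0$. Take $\chi$ supported in this neighborhood of $z_0$. We have
\[
\partial_{\tau_i}\Phi_{\sigma\tau}=\sigma c_i\,(\Psi_{i*}Y)\circ\Phi_{\sigma\tau}.
\]
So on the support of $\chi\circ\Phi_{\sigma\tau}$, the $\tau_i$-derivative of the phase $\zeta\cdot\Phi_{\sigma\tau}$ is at least $c'c_i\sigma|\zeta|$ in absolute value. Its higher $\tau_i$-derivatives are $O(\sigma|\zeta|)$. Differentiating at most $N$ times in $z$, and then integrating by parts $q$ times in $\tau_i$, we find
\[
\Big\|\int(\chi\circ\Phi_{\sigma\tau})\,e^{-\ii\zeta\cdot\Phi_{\sigma\tau}}\,d\mathbb P(\tau)\Big\|_{C^N}\leqslant C_{N,q}\langle\zeta\rangle^N\langle\sigma\zeta\rangle^{-q},\qquad\zeta\in V.
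\]
Take $q=N+b$ and use $\langle\sigma\zeta\rangle\geqslant\sigma\langle\zeta\rangle$. This gives (ii) for $B_\sigma$, hence for $A_\sigma$.

\textbf{Step 3. Proof of (iii).}
Since $B_0=1$, the operator $1-A_\sigma$ is a finite difference of order $L$:
\[
1-A_\sigma=(-\sigma)^L\int_{[0,1]^L}(\partial^L B)_{\sigma(y_1+\dots+y_L)}\,dy,
\]
where $\partial$ is the derivative in the parameter. By the chain rule, $\partial_\sigma^L(\Phi_{\sigma\tau})_*=Q_{\sigma,\tau}(\Phi_{\sigma\tau})_*$ for a bounded family of differential operators $Q_{\sigma,\tau}$ of order $L$. This proves the first assertion.

The set of points where the family is uniformly $H^r$ is open, and $\Phi_{\sigma\tau}$ tends to the identity in $C^\infty$ as $\sigma\to0$, uniformly in $\tau$. By (P2) and (P1), for small $\sigma$ the family $(1-A_\sigma)v$ is uniformly $H^r$ at $p$, and $\sigma^{-L}(1-A_\sigma)v$ is uniformly $H^{r-L}$ at $p$. Interpolation between these two Sobolev norms gives the second assertion.
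\end{proof}

\end{document}
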